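\documentclass[runningheads]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathb}
\renewcommand{\one}{\mathbf{1}}
\newtheorem{observation}{Observation}
\providecommand{\keywords}[1]{\par\addvspace\baselineskip
  \noindent\textbf{Keywords:}\enspace\ignorespaces#1}

\begin{document}

\mainmatter
\title{Determining the $\alpha$-Wedge Depth in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Determining the $\alpha$-Wedge Depth}
\institute{}
\maketitle

\begin{abstract}
Let $S$ be a set of $n$ points in $\R^d$ and let $\pi\le\alpha\le2\pi$.
An $\alpha$-wedge is a closed circular cone with apex angle $\alpha$.
The \emph{$\alpha$-wedge depth} of a point $p$ is the smallest number of points of $S$ in an $\alpha$-wedge with apex $p$.
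For $\alpha=\pi$ the Centerpoint Theorem guarantees a point of depth $\lceil\frac{n}{d+1}\rceil$.
Erickson, Hurtado, and Morin found the best guarantee for all angles in the plane, and gave partial results for $d\ge3$.

We solve the problem for all $n$, $d$, and $\alpha$.
The best guarantee is exactly $\lceil\frac nN\rceil$, where
$N=\min\{d+1,\lceil|\sec\frac\alpha2|\rceil\}$.
Thus it is a step function of the angle, and the position of each step is independent of the dimension.
The main tool is an inequality for vectors whose right-hand side can be rounded down to an integer.
As a consequence we also obtain the exact form of the no-dimensional centerpoint theorem for half-spaces.
\keywords{centerpoint theorem, wedge depth, Tukey depth, circular cones, no-dimensional theorems.}
\end{abstract}

\section{Introduction}\label{s:intro}
Many notions of depth have been proposed to carry the median over to higher dimensions.
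The basic result in this area is the Centerpoint Theorem of Rado~\cite{rado}:
\emph{For any $n$ points in $\R^d$ there is a point $p$ such that each closed half-space containing $p$ contains at least $\frac{n}{d+1}$ of them.}
The fraction $\frac1{d+1}$ cannot be improved, and it tends to zero as the dimension grows.

In this paper we replace half-spaces by somewhat wider sets, and we determine exactly how much is gained.

The setting is as follows.
Let $d\ge2$ and $0\le\alpha\le2\pi$.
For a point $p\in\R^d$ and a unit vector $u$, the \emph{$\alpha$-wedge} with apex $p$ and axis $u$ is
\[
 \{q\in\R^d:\ \ip{q-p}{u}\ge|q-p|\cos\tfrac\alpha2\}.
\]
It is a half-space for $\alpha=\pi$ and the entire space for $\alpha=2\pi$.
The \emph{$\alpha$-wedge depth} of $p$ with respect to a finite set $S$, or \emph{depth} for short, is the minimum number of points of $S$ in an $\alpha$-wedge with apex $p$.
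We write $f^d_\alpha(n)$ for the largest integer such that every set of $n$ points in $\R^d$ admits a point $p\in\R^d$ of at least this depth.

\subsection{Previous Work}
The function $f^d_\alpha$ was introduced by Erickson, Hurtado, and Morin~\cite{ehm}.
They determine it in the plane, where it equals $\lceil\frac n3\rceil$ for $\pi\le\alpha<\frac{4\pi}3$ and $\lceil\frac n2\rceil$ for $\frac{4\pi}3\le\alpha<2\pi$.
For $\R^3$ and for general $d$ they give partial results.
We know of no later work that determines the function for any $d\ge3$.
The particular question of depth $\frac n2$ is closely related to the $\beta$-plurality points of Aronov et al.~\cite{abgh}.

Bounds that do not depend on $d$ can be obtained by averaging.
The unit vectors from the geometric median to the points of $S$ are balanced, so not too many of them fit into a narrow cone.
This argument is standard in robust statistics, see e.g.\ Minsker~\cite{minsker}.
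In our setting it gives depth at least $n/(1+|\sec\frac\alpha2|)$ for $\alpha>\pi$.
For $\alpha=\frac{4\pi}3$, for example, this is only $\frac n3$.

Adiprasito et al.~\cite{abmt} relax the Centerpoint Theorem in a different way.
For $n$ points in the unit ball they find a ball of radius $O(1/\sqrt N)$ such that each half-space containing it contains at least $\frac nN$ of the points.

\subsection*{Our contribution}
We prove for all $d\ge2$, $n\ge1$, and $\pi\le\alpha\le2\pi$ that
\begin{equation}\label{f:main}
 f^d_\alpha(n)=\Big\lceil\frac nN\Big\rceil,
 \qquad\textrm{where}\quad
 N=\min\Big\{d+1,\ \Big\lceil\frac1{|\cos\frac\alpha2|}\Big\rceil\Big\}
\end{equation}
and $\frac10$ is read as $\infty$.

In Section~\ref{s:general} we pass from wedges to their complements and treat the trivial angles.
In Section~\ref{s:upper} we derive the upper bound in Formula~(\ref{f:main}) from a regular simplex.
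The main part of the paper is Section~\ref{s:rounding}.
There we show that a certain averaging inequality for vectors stays true when its right-hand side is rounded down.
This rounding is the source of the steps in Formula~(\ref{f:main}).
In Section~\ref{s:lower} we combine it with Brouwer's fixed point theorem to prove the lower bound, even for arbitrary probability measures.
In Section~\ref{s:halfspaces} we deduce that the optimal radius in the theorem of Adiprasito et al.\ is $\frac1N$.

\paragraph{Remark:}
The theorems of Rado and Brouwer are the only non-elementary results that we use.

\section{The Complement of a Wedge}\label{s:general}
Two cases can be settled at once.
For $\alpha=2\pi$ every point has depth $n$, in agreement with Formula~(\ref{f:main}).
For $\alpha<\pi$ we have $f^d_\alpha(n)=1$.
Indeed, a point of $S$ has depth at least $1$.
If $S$ lies in a hyperplane, then every point is the apex of a wedge that meets this hyperplane at most in its apex.

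From here on let $\pi\le\alpha<2\pi$, and put $c=|\cos\frac\alpha2|\in[0,1)$.
The complement of the $\alpha$-wedge with apex $p$ and axis $-w$ is the open convex cone
\[
 K_c(p,w)=\{q\in\R^d:\ \ip{q-p}{w}>c\,|q-p|\}
\]
of half-angle $\arccos c$.
Hence $p$ has depth at least $\lceil\frac nN\rceil$ if and only if no cone $K_c(p,w)$ contains more than $(1-\frac1N)n$ points of $S$.
The cones shrink as $c$ grows.

We denote the closed ball with center $o$ and radius $\rho$ by $B(o,\rho)$.
From an outside point $p$ it is seen under the half-angle $\arcsin(\rho/|o-p|)$.
This gives the following Observation.

\begin{observation}\label{o:ball}
If $\rho^2<(1-c^2)|o-p|^2$, then $B(o,\rho)\subset K_c(p,w)$ for $w=\frac{o-p}{|o-p|}$.
\end{observation}

\section{Upper Bound on the Worst-Case Depth}\label{s:upper}
Let $2\le N\le d+1$, and let $z_1,\dots,z_N\in\R^d$ be unit vectors that form a regular simplex centered at the origin.
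Then $\sum_iz_i=0$ and $\ip{z_i}{z_j}=-\frac1{N-1}$ for $i\ne j$.
We distribute $n$ points over $N$ tiny clusters, one near each $z_i$, with at most $\lceil\frac nN\rceil$ points per cluster.

\begin{lemma}\label{l:upper}
If $2\le N\le d+1$ and $c<\frac1{N-1}$, then $f^d_\alpha(n)\le\lceil\frac nN\rceil$.
\end{lemma}
\begin{proof}
Put $o_i=-(N-1)z_i$. For $j\ne i$ we have
\[
 |z_j-o_i|^2=(N-1)^2-1<(1-c^2)(N-1)^2 .
\]
If the clusters are small enough, there is therefore a radius $\rho$ with $\rho^2<(1-c^2)(N-1)^2$ such that $B(o_i,\rho)$ contains every cluster other than the $i$-th.

Now let $p$ be any point.
Since $\sum_iz_i=0$, there is an $i$ with $\ip{p}{z_i}\ge0$, and then $|o_i-p|\ge N-1$.
By Observation~\ref{o:ball} some wedge with apex $p$ avoids $B(o_i,\rho)$.
It can only contain points of the $i$-th cluster.\qed
\end{proof}

\section{Rounding an Inequality for Vectors}\label{s:rounding}
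This section is independent of wedges. We need the following notions.

\begin{definition}
A \emph{system} consists of vectors $v_1,\dots,v_k$ and $x_1,\dots,x_m$ in a Euclidean space such that
\[
 |x_j|\le1\quad\textrm{and}\quad\ip{v_1+\dots+v_k}{x_j}\ge1\qquad\textrm{for all }j.
\]
Its \emph{cost} is $\sum_i|v_i|$.
A \emph{packing} is a vector $\mu\in\R^m$ with non-negative entries such that
\[
 \sum_{j:\,\ip{v_i}{x_j}>0}\mu_j\le1\qquad\textrm{for all }i.
\]
Its \emph{weight} is $\sum_j\mu_j$.
\end{definition}

The weight never exceeds the cost, because
\begin{equation}\label{f:easy}
 \sum_j\mu_j\le\sum_i\sum_j\mu_j\ip{v_i}{x_j}\le\sum_i|v_i|.
\end{equation}
Our aim is to show that the weight does not even exceed the integer part of the cost.
A system with a packing that violates this is called a \emph{counterexample}.
By Formula~(\ref{f:easy}), the cost of a counterexample is not an integer.

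We assume that a counterexample exists and proceed in three steps.
In the \emph{first step} we choose an extremal one and show that both families of vectors are bases.
In the \emph{second step} we turn the first-order conditions for minimal cost into a matrix identity.
In the \emph{third step} we use this identity to show that a linear deformation lowers the cost to second order, unless the cost is $1$ or $2$.

\subsection{First step: To reduce to two bases.}
Take a counterexample with the smallest possible $k$.
Projecting the $x_j$ onto the span of the $v_i$ changes no inner product $\ip{v_i}{x_j}$.
Hence we may assume that all vectors lie in $\R^k$.

Every $x_j$ has a positive inner product with some $v_i$, so the packings form a bounded polytope.
Apart from non-negativity it is defined by $k$ inequalities.
We replace $\mu$ by a vertex of maximum weight, which has at most $k$ non-zero entries, and we delete all $x_j$ with $\mu_j=0$.
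Now $m\le k$.

We fix $\mu$ and the set $T=\{(i,j):\ip{v_i}{x_j}>0\}$.
A system in $\R^k$ with the same $k$ and $m$ is called \emph{admissible} if $\ip{v_i}{x_j}\le0$ for all $(i,j)\notin T$.
The vector $\mu$ is a packing for every admissible system.
By compactness there is an admissible system of minimum cost $A$.
Each such \emph{cheapest} system is a counterexample.
None of its vectors $v_i$ is zero, since $k$ is minimal.

\begin{lemma}\label{l:bases}
Consider a cheapest system and let $v=\sum_iv_i$.
Then $m=k$, the matrix $(\ip{v_i}{x_j})$ is invertible, and $\ip{v}{x_j}=|x_j|=1$ for all $j$.
\end{lemma}
\begin{proof}
For $\gamma\in\R^k\setminus\{0\}$ let $v_\gamma=\sum_i\gamma_iv_i$, and consider the vectors $(1+t\gamma_i)v_i$.
As long as the factors are non-negative, the sign conditions are kept and the cost is $A+t\sum_i\gamma_i|v_i|$.

Suppose that $\ip{v_\gamma}{x_j}\ge0$ for all $j$, with equality whenever $\ip{v}{x_j}=1$.
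Then the new system is admissible for small $t$ of either sign.
Hence $\sum_i\gamma_i|v_i|=0$, and $\gamma$ has a negative entry.
We increase $t$ until the first factor vanishes.
This gives a cheapest system with a zero vector, which is impossible.
So there is no such $\gamma$.

In particular the $k$ rows of $(\ip{v_i}{x_j})$ are linearly independent.
Because $m\le k$, the matrix is square and invertible.
If $\ip{v}{x_j}>1$ for some $j$, we can choose $\gamma$ such that $v_\gamma$ has inner product $1$ with $x_j$ and $0$ with the other vectors $x_{j'}$.
We have just excluded this.
Finally, if $|x_j|<1$, then normalizing $x_j$ gives a cheapest system with $\ip{v}{x_j}>1$.\qed
\end{proof}

\subsection{Second step: To use the first-order conditions.}
We fix a cheapest system and write $v_i=\lambda_iu_i$ with $\lambda_i>0$ and $|u_i|=1$.
Let $Y$ be the invertible matrix with entries $Y_{ij}=\ip{u_i}{x_j}$, and let $\one$ be the all-ones vector.
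By Lemma~\ref{l:bases} we have $Y^T\lambda=\one$.
We define $\kappa\in\R^k$ by $Y\kappa=\one$.

Consider vectors $\tilde u_i$ and $\tilde x_j$ close to $u_i$ and $x_j$, whose matrix $\tilde Y$ of inner products vanishes wherever $Y$ does.
Then $\tilde Y$ is invertible and has the same signs as $Y$.
The vector $\tilde\lambda=\tilde Y^{-T}(|\tilde x_j|)_j$ is close to $\lambda$ and hence positive.
Therefore the vectors $\tilde\lambda_i\tilde u_i$ and $\tilde x_j/|\tilde x_j|$ form an admissible system.
Its cost
\begin{equation}\label{f:phi}
 \Phi=\sum_{i,j}|\tilde u_i|\,(\tilde Y^{-T})_{ij}\,|\tilde x_j|
\end{equation}
is at least $A$.
At the unperturbed vectors we have $\Phi=A$ and
\begin{equation}\label{f:dphi}
 d\Phi=\sum_i\lambda_i\,d|\tilde u_i|+\sum_j\kappa_j\,d|\tilde x_j|-\sum_{i,j}\lambda_i\kappa_j\,d\tilde Y_{ij}.
\end{equation}

First we deform the space linearly, as is customary for extremal positions in convex geometry (see e.g.~\cite{gm}).
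For a symmetric matrix $H$ we put
\begin{equation}\label{f:deform}
 \tilde u_i=e^{tH}u_i,\qquad\tilde x_j=e^{-tH}x_j .
\end{equation}
Then $\tilde Y=Y$, and Formula~(\ref{f:dphi}) yields $\sum_i\lambda_i\ip{Hu_i}{u_i}=\sum_j\kappa_j\ip{Hx_j}{x_j}$.
Since $H$ is arbitrary,
\[
 M:=\sum_i\lambda_iu_iu_i^T=\sum_j\kappa_jx_jx_j^T .
\]
The $u_i$ form a basis, so $M$ is positive definite.
The $x_j$ form a basis as well, so all $\kappa_j$ are positive.

Define $\ell,\ell'\in\R^k$ by $\ell_i=\sqrt{\lambda_i}$ and $\ell'_j=\sqrt{\kappa_j}$.
Let $U$ and $X$ be the matrices with columns $\ell_iu_i$ and $\ell'_jx_j$, and put
\[
 G=U^TU,\qquad Z=U^{-1}X .
\]
The matrix $G$ is positive definite, and $\tr\,G=|\ell|^2=A$.
Since $UU^T=XX^T=M$, the matrix $Z$ is orthogonal. Moreover
\begin{equation}\label{f:GZ}
 GZ=U^TX=\diag(\ell)\,Y\,\diag(\ell').
\end{equation}

\begin{lemma}\label{l:first}
We have $G\ell=Z\ell'=\ell$. If $Y_{ij}\ne0$, then $Z_{ij}=\ell_i\ell'_j$.
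\end{lemma}
\begin{proof}
By Formula~(\ref{f:GZ}), the equations $Y\kappa=\one$ and $Y^T\lambda=\one$ say that $GZ\ell'=\ell$ and $G\ell=Z\ell'$.
Hence $G(\ell-Z\ell')=-(\ell-Z\ell')$.
Since $G$ is positive definite, the first claim follows.

Let $x_1^*,\dots,x_k^*$ be the basis dual to $x_1,\dots,x_k$.
Replacing $u_i$ by $u_i+tx_j^*$ adds $t$ to $Y_{ij}$ and changes no other entry.
If $Y_{ij}\ne0$, this is allowed for small $t$ of either sign.
Formula~(\ref{f:dphi}) then gives $\ip{u_i}{x_j^*}=\kappa_j$.
On the other hand, $U=XZ^T$ gives $\ell_i\ip{u_i}{x_j^*}=Z_{ij}\ell'_j$.
Together these prove the second claim.\qed
\end{proof}

To a pair $(D,D')$ of diagonal $k\times k$ matrices we assign
\[
 \Delta=D-ZD'Z^T,\qquad y=D\ell,\qquad y'=ZD'\ell',
\]
as well as $\delta=y-y'$ and $\sigma=y+y'$.
The matrix $\Delta$ is symmetric, and $\Delta\ell=\delta$ by Lemma~\ref{l:first}.
Since $\ell$ and $\ell'$ have no zero entries, $(D,D')\mapsto(\delta,\sigma)$ is a linear bijection onto $\R^k\times\R^k$.

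\begin{lemma}\label{l:identity}
For every pair $(D,D')$,
\[
 2\,\tr(G\Delta^2)=\delta^T(I+G)\delta+\sigma^T(I-G)\sigma .
\]
\end{lemma}
\begin{proof}
Let $E=ZD'Z^T$.
The diagonal of $G$ is $\lambda$, and that of $Z^TGZ=X^TX$ is $\kappa$.
Hence $\tr(GD^2)=|y|^2$ and $\tr(GE^2)=|y'|^2$.
By Formula~(\ref{f:GZ}) and Lemma~\ref{l:first}, we have $Z_{ij}=\ell_i\ell'_j$ whenever $(GZ)_{ij}\ne0$. Therefore
\[
 \tr(DGE)=\sum_{i,j}D_{ii}(GZ)_{ij}D'_{jj}Z_{ij}
 =\sum_{i,j}D_{ii}\ell_i\,(GZ)_{ij}\,D'_{jj}\ell'_j=y^TGy'.
\]
It follows that $\tr(G\Delta^2)=|y|^2+|y'|^2-2y^TGy'$.
Substituting $y=\frac{\sigma+\delta}2$ and $y'=\frac{\sigma-\delta}2$ gives the claim.\qed
\end{proof}

\begin{lemma}\label{l:spectrum}
All eigenvalues of $G$ lie in $(0,1]$, and the eigenspace for the eigenvalue $1$ is spanned by $\ell$.
\end{lemma}
\begin{proof}
We have $\tr(G\Delta^2)\ge0$, with equality only for $\Delta=0$.
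Lemma~\ref{l:identity} with $\delta=0$ thus shows that $I-G$ is positive semidefinite.

Assume that $G\sigma=\sigma$ for some $\sigma$ that is not a multiple of $\ell$.
Take the pair $(D,D')$ that belongs to this $\sigma$ and to $\delta=0$.
Since $D\ell=\frac\sigma2$, the diagonal entries of $D$ are not all equal.
Lemma~\ref{l:identity} gives $\Delta=0$, that is, $DZ=ZD'$.
Hence $D_{ii}=D'_{jj}$ whenever $Z_{ij}\ne0$.
By Lemma~\ref{l:first} this holds in particular whenever $\ip{v_i}{x_j}\ne0$.

For each diagonal value $t$, the vectors $v_i$ with $D_{ii}=t$ and the vectors $x_j$ with $D'_{jj}=t$ therefore form a system of their own.
Let $A_t$ be its cost.
It has fewer than $k$ vectors $v_i$, so the restriction of $\mu$ to it has weight at most $\lfloor A_t\rfloor$.
Then $\mu$ has weight at most $\sum_t\lfloor A_t\rfloor\le\lfloor A\rfloor$, a contradiction.\qed
\end{proof}

\subsection{Third step: To use the second-order condition.}
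If $k=1$, then $A=\tr\,G=1$, which is an integer. So $k\ge2$.
Let $1=s_1>s_2\ge\dots\ge s_k=s>0$ be the eigenvalues of $G$.

We expand the cost along the deformation~(\ref{f:deform}).
With $h_i=\ip{Hu_i}{u_i}$ and $h'_j=\ip{Hx_j}{x_j}$ we have
\begin{align*}
 |\tilde u_i|&=1+th_i+t^2\big(|Hu_i|^2-\tfrac12h_i^2\big)+O(t^3),\\
 |\tilde x_j|&=1-th'_j+t^2\big(|Hx_j|^2-\tfrac12(h'_j)^2\big)+O(t^3).
\end{align*}
Define the vectors $r=\diag(\ell)h$ and $r'=Z\,\diag(\ell')h'$, and put $R=2\,\tr(MH^2)$.
Formula~(\ref{f:GZ}) gives $Y^{-T}=\diag(\ell)\,G^{-1}Z\,\diag(\ell')$.
Hence the coefficient of $t^2$ in Formula~(\ref{f:phi}) is
\begin{equation}\label{f:Q}
 Q=R-\tfrac12|r|^2-\tfrac12|r'|^2-r^TG^{-1}r'.
\end{equation}
Since $\Phi$ has a local minimum at $t=0$, we have $Q\ge0$ for every $H$.

Next we choose $H$.
For a pair $(D,D')$ let $H$ be the solution of
\[
 MH+HM=U\Delta U^T=UDU^T-XD'X^T .
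\]
As $M$ is positive definite, the solution is unique, symmetric, and linear in $(D,D')$.
We compute $R$ in two ways.
Multiplying the equation by $H$ and taking the trace gives
\begin{equation}\label{f:R1}
 R=\sum_iD_{ii}\lambda_ih_i-\sum_jD'_{jj}\kappa_jh'_j=\ip{y}{r}-\ip{y'}{r'}.
\end{equation}
For the second way write $U=OG^{1/2}$ with $O$ orthogonal.
Then $M=OGO^T$, and $\hat H=O^THO$ satisfies $G\hat H+\hat HG=G^{1/2}\Delta G^{1/2}$.
We use the indices $a,b$ for matrix entries in an orthonormal eigenbasis of $G$.
Then $\hat H_{ab}=\sqrt{s_as_b}\,\Delta_{ab}/(s_a+s_b)$, and so
\begin{equation}\label{f:R2}
 R=\sum_{a,b}(s_a+s_b)\hat H_{ab}^2=\sum_{a,b}\frac{s_as_b}{s_a+s_b}\,\Delta_{ab}^2 .
\end{equation}

\begin{lemma}\label{l:choice}
There is a pair $(D,D')$ with $r=r'$, $G\delta=s\delta$, and $\Delta\ne0$.
\end{lemma}
\begin{proof}
The pairs form a space of dimension $2k$.
We always have $\ip{\ell}{r}=\tr(MH)=\ip{\ell}{r'}$, so $r=r'$ amounts to $k-1$ linear conditions.
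Another $k-1$ conditions force $\delta$ onto the line spanned by a fixed eigenvector for $s$.
The solutions thus form a space of dimension at least $2$.

If $\Delta=0$, then $\delta=\Delta\ell=0$, and $\sigma$ is a multiple of $\ell$ by Lemmas~\ref{l:identity} and~\ref{l:spectrum}.
These pairs form a space of dimension at most $1$.\qed
\end{proof}

We fix such a pair. Formula~(\ref{f:R1}) becomes $R=\ip{\delta}{r}$.
Completing the square in Formula~(\ref{f:Q}) gives
\begin{align*}
 0\le Q&=-R+2\ip{\delta}{r}-r^T(I+G^{-1})r\\
 &\le-R+\delta^T(I+G^{-1})^{-1}\delta=-R+\frac{s}{1+s}\,|\delta|^2 .
\end{align*}
So $R\le\frac s{1+s}|\delta|^2$.

The reverse inequality holds too.
Each ratio $s_a/s_b$ lies in $[s,\frac1s]$.
On this interval the function $\xi/(1+\xi)^2$ is smallest exactly at the two end points. Hence
\[
 \frac{s_as_b}{s_a+s_b}\ge\frac{s}{(1+s)^2}\,(s_a+s_b),
\]
with equality only if $\{s_a,s_b\}=\{1,s\}$.
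Also $\sum_{a,b}(s_a+s_b)\Delta_{ab}^2=2\,\tr(G\Delta^2)$.
Formula~(\ref{f:R2}) and Lemmas~\ref{l:identity} and~\ref{l:spectrum} now yield
\begin{equation}\label{f:chain}
 R\ \ge\ \frac{s}{(1+s)^2}\cdot2\,\tr(G\Delta^2)\ \ge\ \frac{s}{(1+s)^2}\cdot(1+s)|\delta|^2=\frac{s}{1+s}\,|\delta|^2 .
\end{equation}

Consequently both inequalities in Formula~(\ref{f:chain}) are equalities.
The first equality says that $\Delta_{ab}=0$ unless $\{s_a,s_b\}=\{1,s\}$.
By Lemma~\ref{l:spectrum} this means $\Delta=\ell z^T+z\ell^T$ for some $z$ with $Gz=sz$.
Here $z$ is orthogonal to $\ell$, and $z\ne0$ because $\Delta\ne0$.
From $|\ell|^2=A$ we get
\[
 \delta=\Delta\ell=Az\qquad\textrm{and}\qquad\tr(G\Delta^2)=(1+s)A|z|^2 .
\]
The second equality therefore reads $2(1+s)A|z|^2=(1+s)A^2|z|^2$, that is, $A=2$.
But the cost of a counterexample is not an integer.
This contradiction proves the following Theorem.

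\begin{theorem}\label{t:rounding}
In a system of cost $A$, every packing has weight at most $\lfloor A\rfloor$.
\end{theorem}

\section{Lower Bound on the Worst-Case Depth}\label{s:lower}
Now we return to wedges.
Let $\nu$ be a Borel probability measure on $\R^d$ and let $N\ge2$ be an integer.
We call a unit vector $w$ \emph{heavy at $p$} if
\[
 \nu\big(K_{1/N}(p,w)\big)>1-\tfrac1N .
\]
We are looking for a point at which no vector is heavy.
Theorem~\ref{t:rounding} implies that the heavy vectors at a point cannot balance each other.

\begin{lemma}\label{l:heavy}
For every point $p$, no convex combination of vectors that are heavy at $p$ is zero.
\end{lemma}
\begin{proof}
Assume that $\sum_i\theta_iw_i=0$ is such a combination.
The cone $K_{1/N}(p,w_i)$ is the increasing union of the cones $K_\tau(p,w_i)$ as $\tau$ decreases to $\frac1N$.
Hence there are numbers $\tau>\frac1N$ and $0<\eta<\frac1N$ with $\nu(K_\tau(p,w_i))\ge1-\eta$ for all $i$.

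We split $\R^d$ into finitely many non-empty classes $C_j$ according to membership in the cones $K_\tau(p,w_i)$, and we pick a point $q_j\in C_j$.
Let $z_j=\frac{q_j-p}{|q_j-p|}$, or $z_j=0$ if $q_j=p$.
In $\R^{d+1}$ we define
\[
 v_i=\theta_i\,\frac{\sqrt{1+\tau}}{\tau}\,\big(-w_i,\sqrt\tau\big),
 \qquad
 x_j=\frac{1}{\sqrt{1+\tau}}\,\big(z_j,\sqrt\tau\big).
\]
Then $|x_j|\le1$ and
\[
 \ip{v_i}{x_j}=\theta_i\Big(1-\frac{\ip{w_i}{z_j}}{\tau}\Big).
\]
The sum of these numbers over $i$ is $1$.
So we have a system, and its cost is $1+\frac1\tau<N+1$.

If $\ip{v_i}{x_j}>0$, then the class $C_j$ lies outside $K_\tau(p,w_i)$.
Therefore $\mu_j=\nu(C_j)/\eta$ is a packing.
Its weight is $\frac1\eta>N$, which contradicts Theorem~\ref{t:rounding}.\qed
\end{proof}

The step from one point to the whole space is a standard continuous selection argument, as in Browder~\cite{browder}.

\begin{theorem}\label{t:measure}
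For every Borel probability measure $\nu$ on $\R^d$ and every integer $N\ge2$ there is a point $p$ with $\nu(K_{1/N}(p,w))\le1-\frac1N$ for all unit vectors $w$.
\end{theorem}
\begin{proof}
Assume that there is a heavy vector at every point.
Choose $\rho>0$ with $\nu(B(0,\rho))>\frac1N$, and let $L=(N+2)\rho$.
If $w$ is heavy at $p$, then $K_{1/N}(p,w)$ contains a point $q\in B(0,\rho)$.
For $|p|=L$ this implies
\begin{equation}\label{f:inward}
 \ip{p}{w}<\ip{q}{w}-\frac{|q-p|}{N}\le\rho-\frac{(N+1)\rho}{N}<0 .
\end{equation}

For fixed $w$, the set of points at which $w$ is heavy is open.
This follows from Fatou's lemma, because the cones are defined by a strict inequality.
Finitely many of these sets, say those for $w_1,\dots,w_k$, cover $B(0,L)$.
Let $\theta_1,\dots,\theta_k$ be a continuous partition of unity subordinate to this cover, and put $F(p)=\sum_i\theta_i(p)w_i$.

By Lemma~\ref{l:heavy} the map $F$ has no zero.
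Hence $p\mapsto L\,F(p)/|F(p)|$ maps $B(0,L)$ continuously to itself, and it has a fixed point $p$ by Brouwer's theorem.
Then $|p|=L$ and $\ip{p}{F(p)}>0$.
This contradicts Formula~(\ref{f:inward}).\qed
\end{proof}

We apply Theorem~\ref{t:measure} to the uniform measure on $S$.
If $c>0$ and $N=\lceil\frac1c\rceil$, then $K_c(p,w)\subseteq K_{1/N}(p,w)$, so $p$ has depth at least $\lceil\frac nN\rceil$.
Furthermore, every $\alpha$-wedge contains a closed half-space that contains its apex.
Hence a centerpoint has depth at least $\lceil\frac n{d+1}\rceil$.

Conversely, $N=\min\{d+1,\lceil\frac1c\rceil\}$ satisfies $2\le N\le d+1$ and $c<\frac1{N-1}$, so Lemma~\ref{l:upper} applies.
Together with the case $\alpha=2\pi$ we arrive at our main result.

\begin{theorem}\label{t:main}
Let $d\ge2$, $n\ge1$, and $\pi\le\alpha\le2\pi$. Then $f^d_\alpha(n)=\lceil\frac nN\rceil$, where
$N=\min\{d+1,\lceil1/|\cos\frac\alpha2|\rceil\}$.
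\end{theorem}

\section{Half-Spaces Containing a Small Ball}\label{s:halfspaces}
Finally we turn to the setting of Adiprasito et al.~\cite{abmt}.
Markov's inequality at the centroid already gives a radius of order $\frac1N$.
Theorem~\ref{t:measure} gives the exact trade-off between radius and depth.

\begin{theorem}\label{t:halfspace}
Let $0<\varepsilon<1$ and $N=\min\{d+1,\lceil\frac1\varepsilon\rceil\}$.
For every set $S$ of $n$ points in the unit ball of $\R^d$ there is a point $o$ such that each closed half-space containing $B(o,\varepsilon)$ contains at least $\lceil\frac nN\rceil$ points of $S$.
This number is best possible.
\end{theorem}
\begin{proof}
{\bf (Existence.)}
For $N=d+1$ we take a centerpoint.
Otherwise $\varepsilon\ge\frac1N$.
Let $p$ be the point of Theorem~\ref{t:measure} for the uniform measure on $S$, and put $o=(1-\frac1{N^2})p$.

Suppose that a half-space containing $B(o,\varepsilon)$ contains fewer than $\frac nN$ points, and let $w$ be its outer unit normal.
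Then there is a number $b>\ip{o}{w}+\frac1N$ such that more than $(1-\frac1N)n$ points $q\in S$ satisfy $\ip{q}{w}\ge b$.
For these points
\begin{align*}
 |q-Nw|^2\le1+N^2-2Nb&<N^2-1-2N\ip{o}{w}\\
 &\le\big(1-\tfrac1{N^2}\big)\,|Nw-p|^2 .
\end{align*}
By Observation~\ref{o:ball} they all lie in one cone $K_{1/N}(p,w')$.
This contradicts the choice of $p$.

{\bf (Tightness.)}
Place the clusters of Section~\ref{s:upper} inside the unit ball.
Since $\varepsilon<\frac1{N-1}$, we can make them so small that, for each $i$, the half-space $\{q:\ip{q}{z_i}\ge-\varepsilon\}$ meets only the $i$-th cluster.
For any point $o$ there is an $i$ with $\ip{o}{z_i}\ge0$, and the corresponding half-space contains $B(o,\varepsilon)$.\qed
\end{proof}

\section{Conclusion}\label{s:conclude}
We asked how deep a point can always be found when depth is measured with wedges in place of half-spaces.
The answer changes exactly at the angles
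\[
 \alpha_N=\pi+2\arcsin\tfrac1N,\qquad N=1,\dots,d,
\]
and between these angles the worst case is a set of clusters at the vertices of a regular simplex.
Table~\ref{tab:depth} lists all values.
In $\R^3$, for example, the guaranteed depth is $\lceil\frac n4\rceil$ from $180^\circ$ on, $\lceil\frac n3\rceil$ from $\alpha_3\approx218.94^\circ$ on, and $\lceil\frac n2\rceil$ from $\alpha_2=240^\circ$ on.

Our proof does not give an efficient algorithm.
It remains open whether a point of this depth can be computed in time polynomial in $n$ and $d$.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|@{\quad}c@{\quad}|@{\quad}c@{\quad}|}
\hline
angle $\alpha$ & $f^d_\alpha(n)$\\\hline
$0\le\alpha<\pi$ & $1$\\
$\pi\le\alpha<\alpha_d$ & $\lceil n/(d+1)\rceil$\\
$\alpha_N\le\alpha<\alpha_{N-1}$, for $2\le N\le d$ & $\lceil n/N\rceil$\\
$\alpha=2\pi$ & $n$\\\hline
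\end{tabular}
\end{center}
\caption{The guaranteed $\alpha$-wedge depth for $n$ points in $\R^d$, $d\ge2$.}
\label{tab:depth}
\end{table}

\end{document}
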